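\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\A{\mathcal{A}}
\def\I{\mathcal{I}}
\def\V{\mathcal{V}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Counterexamples to Mercat's conjecture in rank two]{The geography of counterexamples to Mercat's conjecture in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the numerical invariants of the rank $2$ bundles that violate Mercat's conjecture. Using $K3$ surfaces, we find all triples (Clifford index, degree, number of sections) that occur, and realize each of them in an interval of genera starting with the smallest possible one. Next we list all triples (genus, degree, number of sections) coming from birational maps to the Grassmannian, once the degree exceeds a quadratic function of the number of sections. Finally, we show that for large $\kappa$ the conjecture fails for some $\kappa$-gonal curve of genus $g\geq 2\kappa-3$ if and only if $\kappa$ is composite or $g\leq \lceil (\kappa-1)^2/3\rceil$.
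\end{abstract}

\maketitle

\section{Introduction}

The Clifford index of a smooth complex projective curve $C$ of genus $g\geq 4$ bounds the number of sections of special line bundles on $C$. A basic question in higher rank Brill-Noether theory is whether it controls vector bundles in the same way. Following Lange and Newstead \cite{LN1}, for a rank $2$ bundle $E$ one sets $\gamma(E):=\frac{1}{2}\deg(E)-h^0(C,E)+2$, and then
$$\Cliff_2(C):=\min\bigl\{\gamma(E): E \mbox{ semistable of rank } 2,\ \deg(E)\leq 2g-2,\ h^0(C,E)\geq 4\bigr\}.$$
In rank $2$, Mercat's conjecture \cite{Me} is the statement
$$(M_2):\quad \Cliff_2(C)=\Cliff(C).$$
Bakker and Farkas \cite{BF} proved it for general curves, see also \cite{FL}. It fails for certain special curves, and the purpose of this paper is to find the invariants for which this happens.

We call $(C,E)$ a \emph{Mercat pair} if $E$ is as in the definition of $\Cliff_2(C)$ and $\gamma(E)<\Cliff(C)$. Throughout the paper we write
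$$c:=\Cliff(C),\qquad d:=\deg(E),\qquad k:=h^0(C,E)\geq 4,\qquad s:=2k-5,$$
so that $\gamma(E)<c$ means $d\leq 2c+s$. The pair is \emph{primitive} if $E$ is globally generated and the induced map from $C$ to the Grassmannian is birational onto its image.

The first Mercat pairs, with $k=4$, were found by Farkas and Ortega \cite{FO1}. For $k=4$ and maximal Clifford index, Lange and Newstead \cite{LN3} obtained all degrees down to the minimum $d=c+8$. In \cite{FO2} Theorem 1.1, Farkas and Ortega showed that every $k$ occurs: for $c\geq 2k-3$ they construct a pair with $g=2c+1$ and $d=2c+2k-5$, thus with $\gamma(E)=c-\frac12$. Further families appear in \cite{FO2} Theorem 4.1, \cite{LN2}, \cite{Se} and \cite{AF}. Our first result extends \cite{FO2} Theorem 1.1 to every possible degree, and frees the genus as well.

\begin{theorem}\label{range}
We fix integers $k\geq 4$, $c$ and $d$. A Mercat pair with these invariants exists if and only if
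\begin{equation}\label{ckd}
c+4k-8\leq d\leq 2c+2k-5.
\end{equation}
If \eqref{ckd} holds, then for every genus $g$ with
$$2c+1\leq g\leq \max\Bigl\{2c+2,\ \Bigl(1-\frac{1}{(2k-4)^2}\Bigr)\frac{d^2}{8k-20}-2d\Bigr\}$$
there is a primitive such pair, where $E$ is stable and $C$ is a curve of genus $g$ and gonality $c+2$ on a $K3$ surface.
\end{theorem}

The necessity of \eqref{ckd} is a known consequence of the lemma of Paranjape and Ramanan, cf. \cite{LN2} Proposition 8.1; the point is that there is no other obstruction. Next we ask how large the genus can be. We set
$$\pi(d,s):=\max_{n\in \ZZ}\ n(d-sn)\leq \frac{d^2}{4s}=\frac{d^2}{8k-20}.$$

\begin{theorem}\label{genus}
We fix $k\geq 4$ and $d\geq 100s^2$. A primitive Mercat pair of genus $g$ and degree $d$ with $k$ sections exists if and only if $d\leq 2\lfloor\frac{g-1}{2}\rfloor+s$ and either
$$g\leq \pi(d,s),\qquad \mbox{or}\qquad (d,g)=(2sn,\ sn^2+1)\ \mbox{ for an integer } n.$$
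All these invariants are realized on $K3$ surfaces.
\end{theorem}

The curves in Theorem \ref{genus} are not assumed to lie on any surface. A lower bound on $d$ which is quadratic in $s$ cannot be avoided, since the statement is false for $d=2s^2-7s+1$ when $k\geq 6$, see Remark \ref{threshold}.

Finally we turn to the gonality. In \cite{FO2} Section 4 it is recalled that $(M_2)$ holds for $\kappa$-gonal curves of genus $g>(\kappa-1)(2\kappa-4)$, and it is asked how sharp this bound is. The problem of finding all genera and gonalities for which $(M_2)$ fails is raised again in \cite{AF}. We solve it for large gonality. Note that $\kappa$-gonal curves exist only for $g\geq 2\kappa-3$.

\begin{theorem}\label{gonality}
There is a constant $\kappa_0$ such that for $\kappa\geq \kappa_0$ the following hold.
\begin{enumerate}
\item If $\kappa$ is prime, then $(M_2)$ fails for some curve of genus $g$ and gonality $\kappa$ if and only if
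$$2\kappa-3\leq g\leq \Bigl\lceil \frac{(\kappa-1)^2}{3}\Bigr\rceil.$$
\item If $\kappa$ is composite, then for every $g\geq 2\kappa-3$ it fails for some curve of genus $g$ and gonality $\kappa$.
\end{enumerate}
\end{theorem}

By (2), the bound recalled in \cite{FO2} has to be read with coverings of irrational curves excluded. The extremal curves in (1) are constructed on a rational surface rather than on a $K3$ surface. We have not computed $\kappa_0$, and we do not know whether the inequality $g\leq \frac{d^2}{4s}+1$ holds for primitive pairs with $d<100s^2$.

As in \cite{FO2}, our bundles are restrictions of Lazarsfeld-Mukai bundles attached to minimal pencils on a hyperplane section. For the upper bounds we follow the strategy of Eisenbud and Harris \cite{H} and place the curve on a surface of degree at most $2s$. The main step is to exclude degrees below $2s$. We do this by comparing two Catalan numbers and then computing an intersection number on a Grassmann bundle.

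\section{Subpencils and Lazarsfeld-Mukai bundles}

This section collects facts which are essentially known. A \emph{subpencil} of a vector bundle is an invertible subsheaf with at least two independent sections. Suppose that a rank $2$ bundle $E$ on a smooth projective variety has no subpencil. Then the determinant map $\bigwedge^2H^0(E)\to H^0(\det E)$ kills no non-zero decomposable tensor, so it defines a finite morphism
\begin{equation}\label{PR}
G\bigl(2,H^0(E)\bigr)\longrightarrow |\det E|.
\end{equation}
Hence the image $W$ of the determinant map has dimension at least $2h^0(E)-3$. This is \cite{PR} Lemma 3.9.

\begin{lemma}\label{basic}
Let $C$ be a curve of genus $g$ and Clifford index $c$. Let $E$ be a rank $2$ bundle on $C$ with $k\geq 4$ sections and degree $d\leq \min\{2g-2,2c+s\}$, and set $L:=\det E$.
\begin{enumerate}
\item $(C,E)$ is a Mercat pair if and only if $E$ has no subpencil. In this case $E$ is stable, $\dim W\geq s+2$, $h^1(L)\geq 2$ and $d\geq c+2s+2$.
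\item If $h^1(L)\geq 2$, there is no factorization $L=M\otimes N$ with $h^0(M), h^0(N)\geq 2$ and $h^0(M)+h^0(N)\geq k$.
\item If $h^1(L)\geq 2$, $E$ is globally generated and $H^0(E^\vee)=0$, then $(C,E)$ is a Mercat pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A semistable rank $2$ bundle of degree at most $2g-2$ with a subpencil satisfies $\gamma(E)\geq c$, by \cite{LN2} Lemma 2.6. Conversely, assume that $E$ has no subpencil. A quotient line bundle of degree at most $\frac d2$ would have at least $k-1$ sections, giving $c\leq \frac d2-s-1<c$. So $E$ is stable. Moreover $h^0(L)\geq\dim W\geq s+2$. Thus $h^1(L)\geq g-2c+1\geq 2$, and $c\leq d-2(s+1)$.

(2) Both factors would contribute to the Clifford index, so $2c\leq d-2k+4=d-s-1$.

(3) The quotient of $E$ by a saturated subpencil is globally generated and non-trivial. This gives a factorization excluded by (2).
\end{proof}

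In particular \eqref{ckd} is necessary, and so is $d\leq 2\lfloor\frac{g-1}{2}\rfloor+s$. It also follows that if $(C,E)$ is a Mercat pair, then so is $(C,E')$, where $E'\subset E$ is the subsheaf generated by global sections.

Let now $X$ be a smooth irreducible curve on a smooth projective surface $S$. Put $H:=\OO_S(X)$ and $H_X:=H\otimes\OO_X$, and let $A$ be a base point free line bundle on $X$ with $h^0(A)=2$. The \emph{Lazarsfeld-Mukai bundle} $\E_A$, cf. \cite{L}, is defined by the first of the exact sequences
\begin{gather}
0\longrightarrow \E_A^\vee\longrightarrow H^0(A)\otimes\OO_S\longrightarrow A\longrightarrow 0,\label{LM1}\\
0\longrightarrow H^0(A)^\vee\otimes \OO_S\longrightarrow \E_A\longrightarrow H_X\otimes A^\vee\longrightarrow 0.\label{LM2}
\end{gather}
It has rank $2$, determinant $H$ and $c_2(\E_A)=\deg A$, and $H^0(\E_A^\vee)=0$.

\begin{lemma}\label{LM}
\begin{enumerate}
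\item If $H^0(S,H)\to H^0(X,H_X)$ is surjective, then \eqref{LM2} is exact on global sections.
\item If $h^0(\E_A)\geq 3$ and $\I_Z\otimes N$ is a quotient of $\E_A$, with $Z$ finite and $N\in\Pic(S)$, then $h^0(N)\geq 2$ and $|N|$ has no fixed components.
\item If $D\cdot X>\deg A$ and $H^i(\OO_S(-D))=0$ for $i=0,1$, then $H^i(\E_A^\vee(-D))=0$ for $i=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\E_A=\E_A^\vee\otimes H$, the space $H^0(\E_A)$ is the kernel of $H^0(A)\otimes H^0(S,H)\to H^0(A\otimes H_X)$. In case (1), the base point free pencil trick shows that it has dimension $2+h^0(H_X\otimes A^\vee)$. In case (2), the sequence \eqref{LM2} shows that $\E_A$, hence also $N$, is generated off a finite set, and $N\neq \OO_S$ because $H^0(\E_A^\vee)=0$. Part (3) follows from \eqref{LM1}.
\end{proof}

\section{Mercat pairs on $K3$ surfaces}

Here we prove Theorem \ref{range} and the existence part of Theorem \ref{genus}. Let $\Lambda$ be an even lattice of signature $(1,\rho-1)$ with $\rho\leq 3$, containing classes $H$ and $C$ with
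$$H^2=2s,\qquad H\cdot C=d,\qquad C^2=2g-2.$$
We set $\Lambda^+:=\{D\in \Lambda: D^2\geq 0,\ D\cdot H>0\}$ and
$$\tau(D):=\min\{D_1\cdot D_2: D=D_1+D_2,\ D_1,D_2\in \Lambda^+\},$$
with $\tau(D)=\infty$ if there is no such decomposition. A \emph{separating root} is a class $\Gamma\in \Lambda$ with $\Gamma^2=-2$ and $\Gamma\cdot H>0>\Gamma\cdot (C-H)$.

If $\Lambda$ is the Picard lattice of a $K3$ surface and $D\in\Lambda^+$ is a smooth curve of genus at least $4$, then
\begin{equation}\label{GL}
\Cliff(D)=\min\Bigl\{\Bigl\lfloor\frac{g(D)-1}{2}\Bigr\rfloor,\ \tau(D)-2\Bigr\}.
\end{equation}
Indeed, by Riemann-Roch any decomposition gives a line bundle $\OO_D(D_1)$ which contributes to $\Cliff(D)$ and has Clifford index at most $D_1\cdot D_2-2$. Conversely, suppose that $\Cliff(D)$ is not maximal. By the theorem of Green and Lazarsfeld \cite{GL}, in the form recalled in \cite{K} Section 4, there is a decomposition with $h^0(D_i)\geq 2$, $h^1(D_i)=0$ and $D_1\cdot D_2=\Cliff(D)+2$.

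\begin{proposition}\label{criterion}
Assume the following:
\begin{enumerate}
\item[(a)] $C-H$ lies in $\Lambda^+$ and is primitive if isotropic, and there is no separating root;
\item[(b)] $\tau(H)\geq k-1$;
\item[(c)] $d\leq 2c+s$, where $c:=\min\{\lfloor\frac{g-1}{2}\rfloor,\tau(C)-2\}$.
\end{enumerate}
Then there is a primitive Mercat pair with invariants $g,c,d,k$, whose curve has class $C$ on a $K3$ surface with Picard lattice $\Lambda$.
\end{proposition}

\begin{proof}
By \cite{Mo} Corollary 2.9 there is a $K3$ surface $S$ with $\Pic(S)=\Lambda$. After applying reflections and a sign change, $C$ is nef. By (a), no $(-2)$-curve meets $H$ and $C-H$ with opposite signs, so both classes are nef. From $c+2\leq \tau(C)\leq H\cdot(C-H)=d-2s$ and (c) we get $c\geq s+2$. If a nef and big class $D$ has a base point, there is an elliptic curve $F$ with $F\cdot D=1$, see \cite{SD}, and then $\tau(D)\leq 1$. So we can choose smooth irreducible curves $X\in |H|$ and $C\in |C|$.

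By \eqref{GL} we have $\Cliff(C)=c$, while $X$ has genus $2k-4$ and Clifford index $k-3$. Take $A\in W^1_{k-1}(X)$. Both $A$ and $K_X\otimes A^\vee$ compute $\Cliff(X)$, so they are base point free, with $2$ and $k-2$ sections respectively. Thus $\E_A$ is globally generated and $h^0(\E_A)=k$.

Let $E:=\E_A\otimes \OO_C$. Lemma \ref{LM} (3) applies to $D=C$ and to $D=C-H$, because $H\cdot (C-H)\geq s+4>k-1$. It gives $H^0(E^\vee)=0$ and $H^0(E)=H^0(\E_A)$. Moreover $d\leq C^2$ and $h^1(\det E)=h^0(\OO_C(C-H))\geq 2$. By Lemma \ref{basic} (3), $(C,E)$ is a Mercat pair. Finally $\dim W\geq s+2=h^0(S,H)$, so the Pl\"ucker map of $E$ is the restriction of the map given by $|H|$. As $X$ is not hyperelliptic, the latter is an embedding away from the $(-2)$-curves which it contracts \cite{SD}. Hence the pair is primitive.
\end{proof}

\begin{lemma}\label{ranktwo}
Let $\Lambda=\ZZ H\oplus \ZZ C$ with $C-H\in \Lambda^+$, and suppose that $R:=C-nH$ satisfies $R^2<0$ for some $n\in\ZZ$.
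\begin{enumerate}
\item Every $D=xH+yR\in \Lambda^+$ satisfies $x\geq 1$ and $D\cdot H>s$. In particular $\tau(H)=\infty$.
\item A separating root can exist only if $(C-2H)^2=-2$ and $d=4s+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\epsilon:=R\cdot H$ and $t:=D\cdot H=2sx+y\epsilon>0$. From $t^2=2sD^2+y^2(\epsilon^2-2sR^2)$ we get $t>|y\epsilon|$. Hence $0<2sx<2t$.

(2) Write $H':=C-H$ and $m:=H\cdot H'>0$, and note that $\Delta:=m^2-2sH'^2>0$. Let $\Gamma=xH+yH'$ be a separating root, with $\Gamma\cdot H=\alpha>0$ and $\Gamma\cdot H'=-\beta<0$. Then $x\Delta=-m\beta-H'^2\alpha<0$ and $y\Delta=m\alpha+2s\beta>0$. Now $-2=\Gamma^2=x\alpha-y\beta$ forces $\Gamma=H'-H$ and $\alpha=1$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{range}.} We assume \eqref{ckd}, that is, $c+2s+2\leq d\leq 2c+s$, and set $\kappa:=c+2$. Note that $(C-H)^2=2(g-1-d+s)\geq 2(g-2c-1)$ and $(C-H)\cdot H>0$.

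\emph{Case $g\in\{2c+1,2c+2\}$.} We take $\Lambda=\ZZ H\oplus\ZZ C$ and $R:=C-2H$. Then $R^2=2g-2-4d+8s\leq -6$, so $\Lambda$ is hyperbolic and Lemma \ref{ranktwo} gives (a) and (b). It also shows that any decomposition of $C=2H+R$ in $\Lambda^+$ has the form $(H+yR)+(H+(1-y)R)$. The product of these two classes is $d-2s+y(1-y)R^2\geq c+2$. So Proposition \ref{criterion} applies and yields Clifford index $c$. The gonality is $c+2$, since it is at most $\lfloor \frac{g+3}{2}\rfloor$.

\emph{Case $g\geq 2c+3$.} We add an elliptic pencil to the lattice. Put
$$f:=\max\Bigl\{s,\Bigl\lceil \frac{2s\kappa}{d}\Bigr\rceil\Bigr\}\leq 2s,\qquad a:=\frac{\kappa}{f},\qquad b:=d-sa\geq \frac d2.$$
The non-negative number $\frac{d}{2s}-a$ is at most $\frac12$ if $f=s$, and at most $\frac{d}{2s(s+1)}$ if $f>s$. Since $ab=\frac{d^2}{4s}-s(\frac{d}{2s}-a)^2$, the hypothesis on $g$ implies $ab\geq g+d$. Hence
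$$N:=2ab-(2g-2)>2d.$$
Let $\Lambda_0:=\ZZ H\oplus \ZZ F$ and $\Lambda:=\Lambda_0\oplus \ZZ C$, where $F^2=0$, $F\cdot H=f$ and $F\cdot C=\kappa$. We identify $\Lambda_0\otimes \mathbb R$ with $\mathbb R^2$, with the product $(u,w)\cdot(u',w')=uw'+u'w$, in such a way that
\begin{equation}\label{coord}
H=(1,s),\qquad F=(0,f),\qquad \Lambda_0=\{(u,w)\in \ZZ^2: w\equiv su \bmod f\}.
\end{equation}
Let $\overline D$ denote the orthogonal projection of $D\in\Lambda$ to this plane. Then $\overline C=(a,b)$. If $D,D'$ have coefficients $y,y'$ along $C$, then $D\cdot D'=\overline D\cdot \overline{D'}-yy'N$. In particular $\Lambda$ has signature $(1,2)$.

We check (a). Let $\Gamma^2=-2$ and $\Gamma\cdot H>0$. If $\Gamma\in \Lambda_0$, then $\Gamma=(1,-1)$ and $f=s+1$, so $\Gamma\cdot (C-H)=d-\kappa-s+1>0$. Otherwise $\overline\Gamma$ and $\overline C-H$ lie in the positive cone, with squares $y^2N-2$ and at least $N+4$ respectively. Therefore
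$$\Gamma\cdot (C-H)\geq \sqrt{(y^2N-2)(N+4)}-|y|N>0.$$

We check (b). A class $D\in\Lambda^+$ outside $\Lambda_0$ has $(D\cdot H)^2\geq 2sN>4s^2$. So any decomposition of $H$ takes place in $\Lambda_0$. By \eqref{coord} the only one is $(1,0)+(0,s)$, for $f=s$. Thus $\tau(H)\geq s\geq k-1$.

It remains to show that $\tau(C)=\kappa$. The decomposition $F+(C-F)$ gives $\tau(C)\leq\kappa$. Let $C=D_1+D_2$ in $\Lambda^+$, with coefficients $y$ and $1-y$ along $C$. If $y\neq 0,1$, then $D_1\cdot D_2\geq y(y-1)N>\kappa$. So we may assume $D_1=(u,w)\in \Lambda_0$ with $u,w\geq 0$. Then $\overline{D_2}=(u',w'):=(a-u,b-w)$ has $u',w'>0$ and $u'w'\geq \frac N2>d$, and
$$D_1\cdot D_2=ub+w(a-2u)=u'b+w'(a-2u').$$
If $u=0$, this is at least $fa=\kappa$. If $2\leq u\leq \frac a2$, it is at least $2b\geq d$. If $1=u\leq \frac a2$ and $f>s$, then $w\geq s$ and we get at least $d-2s\geq \kappa$. If $1=u\leq\frac a2$ and $f=s$, then $d\geq 2\kappa$ and we get at least $b\geq\kappa$. Finally, if $u>\frac a2$, then
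$$D_1\cdot D_2\geq u'b+\frac{d}{u'}(a-2u')\geq 2\sqrt{abd}-2d\geq \kappa,$$
because $ab\geq d+2\kappa-1$. Proposition \ref{criterion} now applies, and $|F|$ cuts out a pencil of degree $c+2$. \hfill $\Box$

\vskip 4pt
\noindent\emph{Proof of Theorem \ref{genus}, existence.} This part only needs $d>6s$. Suppose that $g\leq \pi(d,s)=n(d-sn)$ and $d\leq 2\lfloor\frac{g-1}{2}\rfloor+s$, and take $\Lambda=\ZZ H\oplus \ZZ C$. Then $(C-nH)^2<0$ and $C-H\in \Lambda^+$, so Lemma \ref{ranktwo} gives (a) and (b).

Let $C=D_1+D_2$ in $\Lambda^+$, with coefficients $y$ and $1-y$ along $C$. The components of $D_1$ and $D_2$ orthogonal to $H$ have non-negative product, since $y(1-y)\leq 0$. As $D_i\cdot H\geq s+1$, we find
$$D_1\cdot D_2\geq \frac{(s+1)(d-s-1)}{2s}\geq \frac{d-s}{2}+2,$$
where the second inequality is equivalent to $d\geq 6s+1$. This is (c).

For $(d,g)=(2sn,sn^2+1)$ we take $\Lambda=\ZZ H$ and $C=nH$, as in \cite{Se}. Here $\tau(C)=d-2s$, and again Proposition \ref{criterion} applies. \hfill$\Box$

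\begin{remark}\label{threshold}
Let $s\geq 7$, and let $\Lambda$ be the lattice \eqref{coord} with $f=s-1$. It has no roots, and $\tau(H)=s-1\geq k-1$. Take $C:=nH-F=(n,b)$, where $n:=s-3$ and $b:=ns-s+1$. For $(u,w)\in\Lambda^+$ with $u\leq \frac n2$, the number $ub+w(n-2u)$ is at least $n(s-1)$, $b+n-2$ or $2b$, according as $u=0$, $u=1$ or $u\geq 2$. Hence $\tau(C)=n(s-1)$, and (c) holds. We obtain a primitive Mercat pair with $d=2s^2-7s+1$ and $g=nb+1=\pi(d,s)+1$. These invariants are not on the list of Theorem \ref{genus}.
\end{remark}

\section{Mercat pairs of high genus}

We now complete the proof of Theorem \ref{genus}. In this section $(C,E)$ is a primitive Mercat pair with
\begin{equation}\label{high}
d\geq 100s^2,\qquad g\geq \frac{d^2}{4s}-\frac d2.
\end{equation}
The linear system $W\subset H^0(L)$, where $L=\det E$, maps $C$ birationally onto a non-degenerate curve $C'$ of degree $d$ in a projective space $\PP$ of dimension at least $s+1$. We will show that $C'$ lies on a surface of degree exactly $2s$.

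We recall Castelnuovo's method, see \cite{H} Chapter 3. A general hyperplane section $\Gamma$ of an integral curve of degree $d$ and geometric genus $g$ is in uniform position. Its Hilbert function satisfies
$$h(i+j)\geq \min\{d,h(i)+h(j)-1\},\qquad g\leq \sum_{t\geq 1}(d-h(t)).$$
In particular, for $\lambda>0$ and $\beta\geq 0$,
\begin{equation}\label{castelnuovo}
h(t)\geq \min\{d,\lambda t-\beta\} \mbox{ for all } t\geq 1\quad \Longrightarrow\quad g\leq \frac{(d+\beta)^2}{2\lambda}.
\end{equation}
We also use a theorem of Bigatti, Geramita and Migliore (\cite{BGM}, see also \cite{AM} Theorem 5.1): if $\Delta h(j)=\Delta h(j+1)=\delta$ with $0<\delta\leq j$, then $\Gamma$ lies on an integral curve of degree $\delta$. Here $\Delta h(j):=h(j)-h(j-1)$.

\begin{proposition}\label{surface}
The curve $C'$ lies on an integral surface $Y\subset \PP$ of degree $\delta\leq 2s$.
\end{proposition}

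\begin{proof}
Let $\Gamma=C'\cap \Pi$ be a general hyperplane section. If $h(7s)>21s^2$, then $h(t)\geq\min\{d,3st-21s^2\}$ for all $t$. By \eqref{castelnuovo} we would get $g\leq (1.21\,d)^2/6s$, contradicting \eqref{high}. So $h(7s)\leq 21s^2$, and there is $j_0\leq 7s$ with $\Delta h(j_0)\leq j_0$. By Macaulay's theorem, $\Delta h$ is non-increasing from $j_0$ on. It cannot decrease strictly until it vanishes, for then $d\leq 21s^2+\frac12 j_0^2<100s^2$. Hence $\Gamma$ lies on an integral curve $X_\Pi\subset \Pi$ of degree $\delta\leq 7s$. Note that $d>\delta(\delta+1)$; in particular $X_\Pi$ is unique.

Suppose that $\delta\geq 2s+1$. The Hilbert function of $X_\Pi$ increases in degree $t$ by at least $\min\{\delta,t(s-1)+1\}$, so it is at least $(2s+1)t-s-2$ for all $t\geq 0$. By B\'ezout's theorem it agrees with $h$ for $t\leq m:=2s+6$. Thus $h(m)-1\geq (2s+\frac12)m$, and it follows that $h(t)\geq \min\{d,(2s+\frac12)t-s-2\}$ for all $t$. Then
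$$g\leq \frac{(d+s+2)^2}{4s+1}\leq \frac{d^2}{4s}-\frac{d^2}{8s(4s+1)},$$
again contradicting \eqref{high}. So $\delta\leq 2s$.

To lift $X_\Pi$ to a surface we use the infinitesimal argument familiar from the lifting problem, cf. \cite{CC}. Let $I\subset \PP^\vee\times \PP$ be the incidence variety $\sum a_ix_i=0$. Let $Z\subset I$ be the closure of the union of the curves $\{\Pi\}\times X_\Pi$. It is irreducible of dimension $\dim \PP+1$, and contains the preimage $I'\subset I$ of $C'$. The operators
$$D_{ij}:=x_i\frac{\partial}{\partial a_j}-x_j\frac{\partial}{\partial a_i}$$
span the tangent spaces to the fibres of $I\to \PP$. Let $\Phi(a,x)$ be a bihomogeneous form of degree $\delta$ in $x$ vanishing on $Z$. Then $D_{ij}\Phi$ vanishes on $I'$ and has degree $\delta+1$ in $x$, so by B\'ezout's theorem it vanishes on $Z$. An integral curve of degree $\delta$ is cut out at its smooth points by forms of degree $\delta$, so the forms $\Phi$ generate the ideal of $Z$ in $I$ at a general point. Thus the $D_{ij}$ are generically tangent to $Z$, and $Z$ is a union of fibres of $I\to\PP$. Its image is a surface $Y$ with general hyperplane section $X_\Pi$.
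\end{proof}

Let $S$ be the minimal resolution of the normalization of $Y$, with canonical class $K$, and let $H$ be the pull-back of the hyperplane class. We denote by $p$ the genus of a smooth curve $X\in |H|$ and set $e:=-K\cdot H=\delta+2-2p$. As $X_\Pi$ has fewer than $d$ singular points, $C'$ does not lie in the singular locus of $Y$. So it has a strict transform $\overline C\subset S$, birational to $C$. Sections of a line bundle of $H$-degree less than $d$ restrict injectively to $\overline C$. Hence Lemma \ref{basic} (2) gives:
\begin{equation}\label{nodec}
\begin{array}{c}
\mbox{there is no decomposition } H=M+N \mbox{ on $S$ with}\\
h^0(M),\ h^0(N)\geq 2\ \mbox{ and }\ h^0(M)+h^0(N)\geq k.
\end{array}
\end{equation}
The same is true on any blow-up of $S$. By the cone theorem $K+3H$ is nef, so $K^2\geq 6e-9\delta$. If $e\geq 0$, adjunction therefore yields
\begin{equation}\label{adj}
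2g-2\leq 2p_a(\overline C)-2\leq \Bigl(\overline C+\frac K2\Bigr)^2+\frac{9\delta}{4}.
\end{equation}
We also note that if $k=4$ and $\PP=\PP^4$, then the kernel of $\bigwedge^2H^0(E)\to W$ is spanned by an indecomposable tensor. In this case $C'$ lies on a smooth quadric, and so does $Y$, since $d>2\delta$.

\begin{proposition}\label{degree}
The surface $Y$ has degree $\delta=2s$.
\end{proposition}

\begin{proof}
Assume that $j:=2s-\delta\geq 1$. For every smooth $X\in |H|$ we have $h^0(H_X)\geq s+1$. By Clifford's theorem $H_X$ is non-special, so $h^0(H_X)=\delta+1-p$. We put $r:=\dim |H|\geq s+1=2k-4$ and distinguish two cases.

\vskip 3pt
\emph{Case 1: the map $H^0(S,H)\to H^0(X,H_X)$ is surjective,} that is, $r=\delta+1-p$. Then $p\leq s-1=2k-6$, so the gonality $a$ of a general member of $|H|$ is at most $k-2$. Let $X\in |H|$ be any smooth curve of gonality $a$, and let $A\in W^1_a(X)$. Then $A$ is a complete base point free pencil, and by Lemma \ref{LM} (1)
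$$h^0(\E_A)=2+h^0(H_X\otimes A^\vee)\geq 2+r-a\geq k.$$
By Lemma \ref{LM} (2) and \eqref{nodec}, the bundle $\E_A$ has no subpencil. So \eqref{PR} gives $2(r-a)\leq 2(h^0(\E_A)-2)\leq r$. As $r\geq 2k-4\geq 2a$, we conclude that
\begin{equation}\label{equal}
r=2a,\qquad h^0(\E_A)=k=a+2,\qquad H^1(H_X\otimes A^\vee)=0,
\end{equation}
and $p\in\{2a-3,2a-2\}$. Moreover $\E_A$ is simple. Otherwise it would have an endomorphism of rank one, whose kernel and image have at most one section each.

We claim that $\dim W^1_a(X')\geq 1$ for a general $X'\in |H|$. If $p=2a-3$, this holds because the Brill-Noether number is $1$. Let $p=2a-2$. By \eqref{equal}, the map $G(2,H^0(\E_A))\to |H|$ is a finite surjective linear projection. Its degree is the Catalan number $\deg G(2,a+2)=\frac{1}{a+1}\binom{2a}{a}$. Each subspace $U$ in the fibre over $X'$ gives an exact sequence
$$0\longrightarrow \E_A^\vee\longrightarrow U^\vee\otimes\OO_S\longrightarrow A_U\longrightarrow 0,$$
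where $A_U$ is a line bundle on $X'$ of degree $c_2(\E_A)=a$, with $H^0(A_U)=U^\vee$. An isomorphism $A_U\cong A_{U'}$ induces an automorphism of $\E_A$ taking $U$ to $U'$, so it forces $U=U'$. But if $W^1_a(X')$ is finite, it has at most $\frac1a\binom{2a-2}{a-1}$ points by Castelnuovo's count (\cite{ACGH} Chapter V). This number is smaller than the previous one, as $a\geq 2$. The claim follows, and we replace $X$ by $X'$.

Choose a smooth projective curve $T$ with a non-constant map to $W^1_a(X)$, and let $\theta>0$ be the degree on $T$ of the theta divisor. Let $\A$ be the pull-back to $T\times X$ of a Poincar\'e bundle, normalized to be trivial on some $T\times\{x\}$. Then $\A^2=-2\theta$, see \cite{ACGH} Chapter VIII. The direct images $\mathcal U$ of $\A$ and $\mathcal Q$ of $H_X\otimes \A^\vee$ are vector bundles on $T$, of ranks $2$ and $a$. Since $\A$ is a quotient of the pull-back of $\mathcal U$, which has $c_2=0$, we have $\A^2=a\deg \mathcal U$. Together with Grothendieck-Riemann-Roch, this gives
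$$\deg \mathcal U=-\frac{2\theta}{a},\qquad \deg \mathcal Q=-\theta.$$
Performing the construction \eqref{LM1} over $T$, we obtain a bundle on $T\times S$ with determinant $\det \mathcal U^\vee\boxtimes H$. Since \eqref{equal} holds at every point of $T$, its direct image $\V$ has rank $k$, commutes with base change, and is an extension of $\mathcal Q$ by $\mathcal U^\vee$.

No member of this family has a subpencil. So the maps \eqref{PR} fit together to a morphism $G(2,\V)\to |H|$. The hyperplane class pulls back to $\xi:=-c_1(\mathcal S)-c_1(\mathcal U)$, where $\mathcal S$ is the tautological subbundle. As $\dim |H|=2a$, we must have $\xi^{2a+1}=0$. On the other hand, the class $-c_1(\mathcal S)+\frac{2}{k}c_1(\V)$ has top self-intersection zero on any Grassmann bundle $G(2,\V)$ over a curve. Therefore
$$\frac{\xi^{2a+1}}{(2a+1)\deg G(2,k)}=-\deg\mathcal U-\frac2k\deg \V=\frac{2\theta}{a}-\frac{2}{a+2}\Bigl(\frac{2\theta}{a}-\theta\Bigr)=\frac{4\theta}{k}>0,$$
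a contradiction.

\vskip 3pt
\emph{Case 2: the restriction map is not surjective.} Then $q:=h^1(\OO_S)\geq 1$ and $r\leq \delta-p$. Hence
$$1\leq q\leq p\leq s-j-1,\qquad e\geq j+4.$$
If $s=3$, this forces $\delta=5$ and $r=4$. That is impossible, because surfaces on a smooth quadric threefold have even degree. So $s\geq 5$.

Since $K\cdot H<0$, the surface $S$ is ruled over a curve $B$ of genus $q$. Let $F$ be a general fibre, $f:=H\cdot F\geq 1$ and $b:=\gon(B)\leq \frac{q+3}{2}$. Contract $S$ to a $\PP^1$-bundle, and let $m_i\in[0,f]$ be the $H$-degrees of the total exceptional divisors. On the $\PP^1$-bundle the image of $2H+fK$ has square zero. As in \cite{Ha}, this gives
$$\delta=fe+2f^2(q-1)+\sum m_i(f-m_i)\geq f(j+2q+2).$$
Consequently
$$\eta:=\frac{\delta}{2bf}-1\geq \frac{j+q-1}{q+3}\geq \frac14.$$
We claim that $\eta^2\geq \frac{9j}{16s}$. If $q\geq 2$, then $s\geq q+2\geq \frac45(q+3)$ and $q-1\geq \frac15(q+3)$, so $\eta^2\geq \frac{4j(q-1)}{(q+3)^2}\geq \frac{16j}{25s}$. If $q=1$, then $\eta\geq \frac j4$, which suffices when $js\geq 9$. In the remaining cases $q=j=1$ and $s\in\{5,7\}$, so $f\leq \lfloor \delta/5\rfloor$ gives $\eta\geq \frac58$. This proves the claim.

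As $d>f$, the curve $\overline C$ dominates $B$. Hence $b\,(\overline C\cdot F)\geq \gon(C)\geq \frac{d-s}{2}$. Put $D:=\overline C+\frac K2$ and $y:=(D\cdot F)/f=(\overline C\cdot F-1)/f\geq 0$. Using $b\leq s$, we get
$$\delta y-d\geq (1+\eta)(d-3s)-d\geq \eta(d-15s)\geq 0.97\,\eta d.$$
Since $(D-yH)\cdot F=0$, the Hodge index theorem gives $(D-yH)^2\leq 0$. With $D\cdot H\leq d$, it follows that
$$D^2\leq \frac{d^2-(\delta y-d)^2}{\delta}\leq \frac{d^2}{\delta}\Bigl(1-1.05\,\frac{j}{2s}\Bigr)\leq \frac{d^2}{2s}-\frac{d^2}{80s^2}.$$
By \eqref{adj} we obtain $2g-2\leq \frac{d^2}{2s}-\frac{5d}{4}+\frac{9s}{2}$, which contradicts \eqref{high}.
\end{proof}

Now that $\delta=2s$, Clifford's theorem applied to a general hyperplane section of $Y$ leaves two possibilities. Either $H_X$ is non-special and $e\geq 2$, or $e=0$ and the hyperplane section is a smooth canonical curve in $\PP^s$. In both cases $e$ is even, and \eqref{adj} and the Hodge index theorem give
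\begin{equation}\label{hodge}
2g-2\leq 2p_a(\overline C)-2\leq \frac{(d-e/2)^2}{2s}+\frac{9s}{2}.
\end{equation}
If $e=0$, then $Y$ is arithmetically Gorenstein with isolated singularities, since a canonical curve is smooth and arithmetically Gorenstein. So $Y$ is normal, $\omega_Y=\OO_Y$, $H^1(\OO_Y)=0$ and $h^0(\OO_Y(n))=sn^2+2$ for $n\geq 1$. Moreover $-K$ is effective (possibly zero) and contracted in $Y$.

\vskip 4pt
\noindent\emph{Proof of Theorem \ref{genus}, necessity.} We write $d=2sn+\epsilon$ with $-s<\epsilon\leq s$, so that $\pi(d,s)=sn^2+n\epsilon\geq \frac{d^2}{4s}-\frac s4$. Suppose that $g=\pi(d,s)+1+\sigma$ with $\sigma\geq 0$. Then \eqref{high} holds, and \eqref{hodge} forces $e=0$. Hence $K\cdot \overline C\leq 0$, so $2g-2\leq \overline C^2\leq \frac{d^2}{2s}$. In other words $\sigma\leq \frac{\epsilon^2}{4s}$. If $\epsilon=0$, we obtain $(d,g)=(2sn,sn^2+1)$.

\emph{Case $\epsilon>0$.} By B\'ezout's theorem $H^0(\OO_Y(n))$ injects into $H^0(L^{\otimes n})$. So $h^0(L^{\otimes n})\geq sn^2+2$, and $h^1(L^{\otimes n})\geq \sigma+2$ by Riemann-Roch. Therefore $c\leq n\epsilon-2$. Together with $d\leq 2c+s$ this gives $(2n-1)(\epsilon-s)\geq 4$, which is absurd.

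\emph{Case $\epsilon<0$.} Here $n>50s$ and $nd-(2g-2)=n|\epsilon|-2\sigma>0$. Thus $h^0(L^{\otimes n})=sn^2-\sigma$, and $h^0(S,nH-\overline C)\geq 2$. This class has $H$-degree $|\epsilon|<d$, so it induces a pencil on $C$, of degree at most $nd-\overline C^2\leq n(s-1)$. Then $2sn-s<d\leq 2c+s<2n(s-1)+s$, that is, $n<s$. This contradiction finishes the proof. \hfill $\Box$

\section{Mercat's conjecture for curves of prescribed gonality}

This last section is devoted to Theorem \ref{gonality}. All implied constants are absolute. We start with an application of Reider's method \cite{R}, which serves both the construction and the upper bound.

\begin{lemma}\label{reider}
Let $S$ be a smooth surface with $h^1(\OO_S)\leq 4$ and let $H$ be a nef class with $H^2=6$. Let $C\subset S$ be a smooth curve of genus $g$ with $H\cdot C=d>60$ and $C^2\geq \max\{\frac{d^2}{15},g+2d\}$. If $A$ is a pencil on $C$ of minimal degree $t\leq d$, then there is a linear system $|M|$ on $S$, of positive dimension and without fixed components, such that $\OO_C(M)\otimes A^\vee$ is effective, $M\cdot H\leq 60$ and
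$$(M\cdot H)\,\frac{d-\sqrt{d^2-6C^2}}{6}\leq M\cdot C\leq t+M^2\leq t+600.$$
\end{lemma}

\begin{proof}
The Lazarsfeld-Mukai bundle $\mathcal G$ of $(C,A)$ has at least three sections, because $h^0(\OO_C(C)\otimes A^\vee)>d>2h^1(\OO_S)$. As $C^2>4t$, Bogomolov's theorem gives an exact sequence
$$0\longrightarrow \OO_S(C-M)\longrightarrow \mathcal G\longrightarrow \I_Z(M)\longrightarrow 0$$
with $C-2M$ in the positive cone and $M\cdot (C-M)\leq t$. By Lemma \ref{LM} (2), $M$ moves without fixed components. In particular it is nef, so $(C-2M)\cdot M\geq 0$ and $M\cdot C\leq 2t$. Since $\OO_S(C-M)$ has no non-zero map to $\OO_S$, it maps non-trivially to $\OO_C(C)\otimes A^\vee$. This proves the effectivity.

The lower bound for $M\cdot C$ is the Cauchy-Schwarz inequality in $H^\perp$, combined with $M^2\geq 0$. It implies $\frac{d}{30}\,M\cdot H\leq 2t\leq 2d$. So $M\cdot H\leq 60$, and $M^2\leq 600$ by the Hodge index theorem.
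\end{proof}

We also use the theorem of Coppens and Martens (\cite{CM} Theorem 2.3 and Corollary 2.3.1): a curve with only finitely many pencils of minimal degree satisfies $\Cliff(C)=\gon(C)-2$.

\begin{proposition}\label{bordiga}
Let $\kappa=3n+j$ be large, with $j\in\{0,1,2\}$. Put $g_\kappa:=3n^2-2n$, $3n^2$ or $3n^2+2n+1$, according as $j=0$, $1$ or $2$. For every $g$ with $\frac{\kappa^2}{4}\leq g\leq g_\kappa$, there is a Mercat pair $(C,E)$ of genus $g$ and degree $d=2\kappa-1$, such that $C$ has gonality $\kappa$ and $W^1_\kappa(C)$ is finite.
\end{proposition}

Note that $g_\kappa=\lceil (\kappa-1)^2/3\rceil$ when $j\neq 0$.

\begin{proof}
Let $S$ be the blow-up of $\PP^2$ at ten very general points of a smooth cubic. We denote by $\ell$ the class of a line, by $E_i$ the exceptional curves, and by $D\in |-K_S|$ the strict transform of the cubic. The map $\Pic(S)\to \Pic(D)$ is injective. The class $H:=\ell+D=4\ell-\sum E_i$ satisfies $H^2=6$ and $H\cdot D=2$. It is ample by Nakai's criterion, and base point free because $H^0(H)\to H^0(\OO_D(H))$ is onto.

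We claim that the pencils $F_i:=\ell-E_i$ are the only moving systems without fixed components of $H$-degree at most $3$. Let $M=\alpha\ell-\sum\beta_iE_i$ be such a system. Then $M\cdot D\geq 1$, for otherwise $\OO_D(M)$ would be trivial. From $\alpha+M\cdot D=M\cdot H\leq 3$ we get $\alpha\in\{1,2\}$. The inequalities $4\alpha-3\leq\sum\beta_i\leq \sum \beta_i^2\leq \alpha^2$ then prove the claim.

Set $R:=(j+1)\ell-E_1-\cdots-E_{2j+5}$. The class $nH+R$ has $H$-degree $2\kappa-1$ and arithmetic genus $g_\kappa$, and $\min_i F_i\cdot (nH+R)=\kappa$. Fix $n_0$ such that $n_0H+R$ is very ample for all three values of $j$. Consider the union of a general member of $|n_0H+R|$ and of $n-n_0$ general members of $|H|$. It is a nodal curve, and each of its components meets $-K_S$ positively. So its nodes can be smoothed independently, see \cite{T}. We keep $\nu:=g_\kappa-g\leq \frac{\kappa^2}{12}$ of the $6\binom{n-n_0}{2}$ nodes lying off the first component, and smooth all the others. The result is an irreducible curve with $\nu$ nodes. Let $\widetilde S\to S$ be the blow-up at these nodes and let $C\subset \widetilde S$ be the strict transform, a smooth curve of genus $g$.

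We have $C^2=\frac23\kappa^2-4\nu+O(\kappa)$ and $g=\frac13\kappa^2-\nu+O(\kappa)$. So Lemma \ref{reider} applies to any pencil $A$ of minimal degree $t\leq \kappa$, and yields a system $|M|$ on $\widetilde S$. Its image $M_0$ on $S$ has $H$-degree at most $60$, hence belongs to a finite set of classes independent of $n$. The sum of the squares of its multiplicities at the nodes is at most $M_0^2\leq 600$. Therefore
$$3n+j\geq t\geq M\cdot C-600=n\,(M\cdot H)+O(1),$$
and $M\cdot H\leq 3$. Thus $M_0=F_i$ for some $i$, and $M$ is the pull-back of $F_i$ since $M^2\geq 0$. Then $t\geq M\cdot C\geq \kappa$. So $t=\kappa$ and $A=\OO_C(F_i)$. In particular $W^1_\kappa(C)$ is finite and $\Cliff(C)=\kappa-2$.

It remains to construct $E$. A general $X\in |H|$ on $\widetilde S$ is isomorphic to a smooth plane quartic, and $H_X=K_X(x_1+x_2)$, where $x_1+x_2$ is cut out by $D$. Write $K_X=\OO_X(x_1+x_2+x_3+x_4)$ and put $A':=K_X(-x_3)$. Both $A'$ and $H_X\otimes A'^\vee=K_X(-x_4)$ are base point free pencils. So $\E_{A'}$ is globally generated and has four sections. These restrict injectively to $E:=\E_{A'}\otimes \OO_C$, because $H-C$ is not effective. As $C$ is nef and big, Lemma \ref{LM} (3) gives $H^0(E^\vee)=0$. Since $d=2\Cliff(C)+3$ and $g>d$, Lemma \ref{basic} (3) shows that $(C,E)$ is a Mercat pair.
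\end{proof}

\noindent\emph{Proof of Theorem \ref{gonality}, existence.} Theorem \ref{range} with $k=4$, $c=\kappa-2$ and $d=2\kappa-1$ covers the genera $2\kappa-3\leq g\leq \frac{5}{16}\kappa^2-O(\kappa)$. For $\kappa$ prime, Proposition \ref{bordiga} supplies the rest.

Let $\kappa$ be composite and $g\geq \frac{\kappa^2}{4}$. Write $\kappa=m\kappa'$ with $m\leq \sqrt\kappa$ prime. Proposition \ref{bordiga} gives a pair $(B,E_B)$ of gonality $\kappa'$ and genus $g':=\lceil \kappa'^2/4\rceil$. For large $\kappa$ we have $g>mg'+(m-1)(\kappa-1)$. By Riemann's existence theorem there is a covering $C\to B$ of degree $m$ and genus $g$. By the Castelnuovo-Severi inequality, every map $C\to\PP^1$ of degree at most $\kappa$ factors through $B$. So $C$ has gonality $\kappa$ and $W^1_\kappa(C)$ is finite, whence $\Cliff(C)=\kappa-2$. The pull-back $E$ of $E_B$ is semistable of degree $2\kappa-m$ and has at least four sections. Thus $\gamma(E)<\Cliff(C)$. \hfill$\Box$

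\vskip 4pt
\noindent\emph{Proof of Theorem \ref{gonality}, the upper bound.} Let $\kappa$ be a large prime. Assume that $(C,E)$ is a Mercat pair with $\gon(C)=\kappa$ and $g>g_\kappa$, so that $g-1\geq \frac{(\kappa-1)^2}{3}$. We may assume that $E$ is globally generated. We have $\kappa\leq d\leq 2\kappa+s-4$, and $s\leq \kappa$ by \eqref{ckd}. In this range the function $(2\kappa+s)^2/2s$ decreases with $s$.

\emph{Step 1: the pair is primitive.} Otherwise $E$ is pulled back under a map $C\to B$ of degree $m\geq 2$, where $B$ is the normalization of the image of $C$ in the Grassmannian. The curve $B$ is not rational, since $E$ has no subpencil. The determinant $L_B$ of the bundle on $B$ has degree $d_B=d/m$ and defines a birational series of dimension at least $s+1$. By \eqref{castelnuovo} we get $g(B)\leq d_B^2/2s$.

For $s=3$ we even have $g(B)\leq d_B^2/8$. This follows from \eqref{castelnuovo} if $h^0(L_B)\geq 6$. If $h^0(L_B)=5$, then by Lemma \ref{basic} (2) the image of $B$ in $\PP^4$ lies on no singular quadric, hence on at most one quadric. By linear normality its hyperplane section has $h(2)\geq 9$. So $h(t)\geq\min\{d_B,4t\}$, and \eqref{castelnuovo} applies again. For all $s$ we conclude that $m\,g(B)\leq \kappa^2/2m$.

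Next, $\kappa\leq m\gon(B)\leq d-ms$. For $s\geq 5$ this gives $m\leq \frac{\kappa}{5}+1$. For $s=3$ we have $d<2\kappa$, so $d_B\geq 7$. In both cases $m\leq \frac27\kappa$. As $\kappa$ is prime and $B$ is irrational, $C$ maps birationally onto its image in $B\times \PP^1$. The Castelnuovo-Severi inequality gives
$$g\leq \frac{\kappa^2}{2m}+m\kappa\leq \frac27\kappa^2+O(\kappa),$$
a contradiction.

\emph{Step 2: a sextic surface with a pencil of degree at most $3$.} If $s\geq 7$, then $g\leq d^2/2s\leq (2\kappa+7)^2/14$ by \eqref{castelnuovo}. If $s=5$, then $g\leq \frac{d^2}{20}+1$ by Theorem \ref{genus}. Both bounds are too small. So $s=3$, and Theorem \ref{genus} gives $g-1\leq \frac{d^2}{12}$. Hence $d\in\{2\kappa-2,2\kappa-1\}$ and $g-1\geq \frac{(d-1)^2}{12}$. In particular \eqref{high} holds, and we use the notation of Section 4, with $\delta=6$. From \eqref{hodge} we find that $p_a(\overline C)-g=O(d)$, and that either $e=0$, or $e=2$ and $d=2\kappa-1$.

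By \eqref{adj}, the component of $\overline C+\frac K2$ in $H^\perp$ has square $-O(d)$. The component of $K$ has bounded square. Hence $\overline C^2=\frac{d^2}{6}-O(d)$. We blow up singular points of $\overline C$ until its strict transform is the smooth curve $C$. The multiplicities $m_i\geq 2$ satisfy $\sum m_i^2\leq 4(p_a(\overline C)-g)$, so still $C^2=\frac{d^2}{6}-O(d)$. Lemma \ref{reider} gives a system $|M|$ with
$$(M\cdot H)\Bigl(\frac d6-O(\sqrt d)\Bigr)\leq \kappa+600\leq \frac d2+601.$$
Thus $M\cdot H\leq 3$. The image $\Delta\subset Y$ of a general member of $|M|$ is a reduced curve of degree at most $3$. It does not lie in a plane, for otherwise $h^0(H-M)\geq 2$, contrary to \eqref{nodec}.

\emph{Step 3: the case $e=0$.} A reduced curve of degree at most $3$ which is not planar has $H^1(\OO_\Delta)=0$. Serre duality on $Y$ then gives $h^0(\OO_Y(\Delta))=h^2(\I_{\Delta/Y})=h^2(\OO_Y)=1$. This is absurd, since $\Delta$ moves in a linear system.

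\emph{Step 4: the case $e=2$ and $d=2\kappa-1$.} Now $p=3$ and $h^0(H_X)=4$. So $\PP=\PP^4$, and $Y$ lies on a smooth quadric. The lines on this quadric are parametrized by $\PP^3$, with Pl\"ucker class $\OO_{\PP^3}(2)$. A sextic scroll on it thus corresponds to a cubic curve, and has sectional genus at most $1$. Hence $Y$ is not swept out by lines. It follows that divisors of $H$-degree $1$ on $S$ do not move, and that $\Delta$ is a twisted cubic. So $S$ carries a linear pencil of rational curves, and is rational.

Write $\kappa=3n+j$ with $j\in\{1,2\}$, and put $R:=\overline C-nH$. Then $R\cdot H=2j-1$ and $(K+R)\cdot H=2j-3$. So $h^0(-R)=0$ and $h^0(K+R)\leq j-1$. Riemann-Roch gives $1+\frac12(R^2+K\cdot R)\leq j-1$, and therefore
$$g\leq p_a(\overline C)=1+3n^2+2n(j-1)+\frac{R^2+K\cdot R}{2}\leq 3n^2+(2n+1)(j-1)=g_\kappa.$$
This contradiction completes the proof. \hfill$\Box$

\begin{thebibliography}{ACGH}
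\bibitem[AM]{AM} J. Ahn and J. Migliore, {\em Some geometric results arising from the Borel fixed property}, arXiv:math/0409114.
\bibitem[AF]{AF} M. Aprodu and L. Filimon, {\em Sections of $K3$ surfaces with Picard number two and Mercat's conjecture}, arXiv:2401.08389.
\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, {\em Geometry of algebraic curves I}, Springer 1985.
\bibitem[BF]{BF} B. Bakker and G. Farkas, {\em The Mercat conjecture for stable rank $2$ vector bundles on general curves}, American Journal of Mathematics \textbf{140} (2018), 1277-1295.
\bibitem[BGM]{BGM} A. Bigatti, A. Geramita and J. Migliore, {\em Geometric consequences of extremal behavior in a theorem of Macaulay}, Transactions of the AMS \textbf{346} (1994), 203-235.
\bibitem[CC]{CC} L. Chiantini and C. Ciliberto, {\em A few remarks on the lifting problem}, Ast\'erisque \textbf{218} (1993), 95-109.
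\bibitem[CM]{CM} M. Coppens and G. Martens, {\em Secant spaces and Clifford's theorem}, Compositio Math. \textbf{78} (1991), 193-212.
\bibitem[FO1]{FO1} G. Farkas and A. Ortega, {\em The maximal rank conjecture and rank two Brill-Noether theory}, Pure Appl. Math. Quarterly \textbf{7} (2011), 1265-1296.
\bibitem[FO2]{FO2} G. Farkas and A. Ortega, {\em Higher rank Brill-Noether theory on sections of $K3$ surfaces}, International Journal of Mathematics \textbf{23} (2012), 1250075.
\bibitem[FL]{FL} S. Feyzbakhsh and C. Li, {\em Higher rank Clifford indices of curves on a $K3$ surface}, arXiv:1810.10825.
\bibitem[GL]{GL} M. Green and R. Lazarsfeld, {\em Special divisors on curves on a $K3$ surface}, Inventiones Math. \textbf{89} (1987), 357-370.
\bibitem[H]{H} J. Harris, with the collaboration of D. Eisenbud, {\em Curves in projective space}, Presses de l'Universit\'e de Montr\'eal 1982.
\bibitem[Ha]{Ha} R. Hartshorne, {\em Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES \textbf{36} (1969), 111-125.
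\bibitem[K]{K} A. Knutsen, {\em On two conjectures for curves on $K3$ surfaces}, International Journal of Mathematics \textbf{20} (2009), 1547-1560.
\bibitem[LN1]{LN1} H. Lange and P.E. Newstead, {\em Clifford indices for vector bundles on curves}, in: Affine Flag Manifolds and Principal Bundles, Birkh\"auser (2010), 165-202.
\bibitem[LN2]{LN2} H. Lange and P.E. Newstead, {\em Vector bundles of rank $2$ computing Clifford indices}, arXiv:1012.0469.
\bibitem[LN3]{LN3} H. Lange and P.E. Newstead, {\em Bundles of rank $2$ with small Clifford index on algebraic curves}, arXiv:1105.4367.
\bibitem[L]{L} R. Lazarsfeld, {\em Brill-Noether-Petri without degenerations}, Journal of Differential Geometry \textbf{23} (1986), 299-307.
\bibitem[Me]{Me} V. Mercat, {\em Clifford's theorem and higher rank vector bundles}, International Journal of Mathematics \textbf{13} (2002), 785-796.
\bibitem[Mo]{Mo} D. Morrison, {\em On $K3$ surfaces with large Picard number}, Inventiones Math. \textbf{75} (1984), 105-121.
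\bibitem[PR]{PR} K. Paranjape and S. Ramanan, {\em On the canonical ring of a curve}, in: Algebraic Geometry and Commutative Algebra (1987), 503-516.
\bibitem[R]{R} I. Reider, {\em Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Annals of Mathematics \textbf{127} (1988), 309-316.
\bibitem[SD]{SD} B. Saint-Donat, {\em Projective models of $K3$ surfaces}, American Journal of Mathematics \textbf{96} (1974), 602-639.
\bibitem[Se]{Se} A.K. Sengupta, {\em Counterexamples to Mercat's conjecture}, arXiv:1306.2553.
\bibitem[T]{T} A. Tannenbaum, {\em Families of algebraic curves with nodes}, Compositio Math. \textbf{41} (1980), 107-126.
\end{thebibliography}
\end{document}
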